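\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newcommand\A{\mathcal{A}}
\newcommand\C{\mathbb C}
\newcommand\D{\mathcal{D}}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\HH{\mathbb H}
\newcommand\calS{\mathcal{S}}
\newcommand\g{\mathfrak{g}}
\newcommand\s{\mathbf{s}}
\newcommand\ad{\operatorname{ad}}
\newcommand\dt{\operatorname{DT}}
\newcommand\stab{\operatorname{Stab}}
\newcommand\len{\operatorname{len}}
\newcommand\bra{\langle}
\newcommand\ket{\rangle}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\numberwithin{equation}{section}

\newtheorem{thmIntro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title[The $A_n$ Frobenius manifold from stability conditions]{The $A_n$ Frobenius manifold from stability conditions: \\ a direct proof for all mutations}
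\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barbieri, Stoppa and Sutherland used Donaldson--Thomas invariants to attach a semisimple Frobenius manifold to each quiver $Q$ in the mutation class of $A_n$. They identified it with a branch of the Saito structure of $y^2=x^{n+1}$ when $Q$ is linearly oriented, and case by case when $n\leq 5$. We give one short argument which covers every $Q$ and every $n$.

Modulo the squares of the formal parameters, the projection on which their construction rests is a Lie algebra homomorphism. This yields a closed formula for the Stokes matrix, and the formula prescribes how to glue $n+1$ planes into the required polynomial.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Counting invariants of semistable objects jump in the same way as the Stokes factors of an isomonodromic family of connections \cite{bt_stab, joy, ks}. Such families also govern semisimple Frobenius manifolds \cite{dubrovin}. In \cite{bss} Barbieri, Stoppa and Sutherland pass from one theory to the other for the standard heart $\A(Q)$ in the $\operatorname{CY}_3$ category $\D(Q)$ of a suitable quiver $Q$ with $n$ vertices. They project Joyce's generating function to an $n\times n$ matrix, using a basis $\alpha_1,\dots,\alpha_n$ of the Grothendieck group. A truncation of this matrix has a Stokes matrix which is polynomial in parameters $\s=(s_1,\dots,s_n)$. Its value at $\s_J=(1,\dots,1)$ defines the Frobenius manifold. We recall the details in Section \ref{background}.

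Our aim is to give a simpler proof of their two main theorems. The first concerns the linearly oriented quiver.

\begin{thmIntro}[{\cite[Theorem 1]{bss}}]\label{thmAn}
For $A_n=(1\to\dots\to n)$ and the basis $\alpha_i=\sum_{a\geq i}[S_a]$, the construction of \cite{bss} makes $\stab(\A(A_n))$ a semisimple Frobenius manifold, which is a branch of the Saito structure of $y^2=x^{n+1}$.
\end{thmIntro}

The second concerns its mutations. We state it for \emph{tree bases} (Definition \ref{treeBasis}). These exist for every quiver in the mutation class, and they include the bases chosen in \cite[Sections 7 and 8.1]{bss}.

\begin{thmIntro}\label{thmMut}
Let $n\geq 1$, let $Q$ be mutation equivalent to $A_n$, and let $\alpha_1,\dots,\alpha_n$ be a tree basis. Put $d=(n-1)/(n+1)$.
\begin{enumerate}
\item[(i)] The basis is good, and the construction of \cite{bss}, with eigenvalue $d/2$, gives a semisimple Frobenius structure on the whole of $\stab(\A(Q))$. It is unique up to a constant factor in the metric.
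\item[(ii)] This structure is the pullback of the Saito structure of $y^2=x^{n+1}$ by a local biholomorphism, which sends $Z$ to a polynomial with critical values $Z(\alpha_1),\dots,Z(\alpha_n)$. In particular it is a branch of the maximal analytic continuation of the Saito structure.
\end{enumerate}
\end{thmIntro}

This contains \cite[Theorem 2]{bss}, where (ii) is obtained for $n\leq5$ and is expected in general. The proof has two parts.

\medskip
\noindent $(A)$ The truncation used in \cite{bss} is reduction modulo $(s_1^2,\dots,s_n^2)$. After this reduction the projection is a Lie algebra homomorphism (Lemma \ref{homLem}). It therefore carries Joyce's equation, the Stokes factors and the wall-crossing formula to their matrix versions all at once. This replaces the curvature estimates and the computations with iterated integrals in \cite[Sections 3, 4 and 7]{bss}.

\medskip
\noindent $(B)$ The nonzero entries of the Stokes matrix are described by $n+1$ paths in a tree. We take one copy of $\C$ for each path and glue two copies when their paths meet. The result is a polynomial with the given Stokes matrix. So the tables and braid relations of \cite[Section 8]{bss} are not needed, and neither is the classification of Frobenius manifolds by monodromy data.

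\medskip
The results we quote on counting invariants are the general ones which underlie the construction itself (Theorems \ref{wallThm}--\ref{joyceThm}). No result proved in \cite{bss} is used, but the identity in Lemma \ref{signLem} is the quadratic condition discovered there. The tools in $(B)$ are known in other settings. The paths are the permitted threads \cite{ag} of a gentle algebra. Their graph appears in \cite{schroll}, and its relation to the Cartan matrix in \cite{jm}. Describing polynomials by trees of transpositions is classical \cite{looijenga}, and the same gluing is applied to exceptional sequences in \cite{chs}. Computing Stokes matrices by thimbles is also classical \cite{pham}; see \cite{cdg} for $A_3$, including coinciding critical values. We prove what we need of these facts. Another link between mutations and braidings of unipotent matrices is studied in \cite[Section 17]{fn}.

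\medskip
\noindent\textbf{Plan of the paper.} Section \ref{background} recalls the construction. Section \ref{projection} carries out $(A)$ and Section \ref{stokes} computes the Stokes matrix. In Section \ref{saito} we build the polynomials and prove both theorems.

\section{Joyce functions and Frobenius structures}\label{background}

\subsection{Counting invariants}
Let $Q$ be mutation equivalent to $A_n$, with the sum of its oriented triangles as potential. Objects of $\A=\A(Q)$ are representations of $Q$ satisfying the Jacobi relations. The classes $[S_a]$ of the simple objects form a basis of $K(\A)$, and the Euler form is
\[
\bra [S_a],[S_b]\ket=\#\{b\to a\}-\#\{a\to b\}.
\]
A point of $\stab(\A)$ is a homomorphism $Z\colon K(\A)\to\C$ with all $Z([S_a])$ in $\HH\cup\R_{<0}$, where $\HH$ is the upper half-plane. Until the last step we work on the interior $\HH^n$. We call $Z\in\HH^n$ \emph{generic} if it sends no nonzero class to $\R$, and no two independent classes to the same real line. Generic points are dense.

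Consider the Lie algebra with basis $x_\beta$, $\beta\in K(\A)$, and bracket
\[
[x_\beta,x_\gamma]=(-1)^{\bra\beta,\gamma\ket}\bra\beta,\gamma\ket x_{\beta+\gamma}.
\]
For $\beta=\sum b_a[S_a]\neq0$ put
\[
\len(\beta)=\sum|b_a|,\quad \s^{|\beta|}=\prod s_a^{|b_a|},\quad y_\beta=\s^{|\beta|}x_\beta,\quad \xi_\beta=-\dt(\beta,Z)\,y_\beta .
\]
The Donaldson--Thomas invariant $\dt(\beta,Z)=\dt(-\beta,Z)$ is $1$ on the class of a simple object. It vanishes if $\A$ has no $Z$-semistable object of class $\pm\beta$.

\begin{thm}[Wall-crossing; {\cite[Chapter 7]{js}, \cite{ks}}]\label{wallThm}
The product of the elements $\exp\sum_{Z(\beta)\in\ell}\xi_\beta$ over the rays $\ell\subset\HH$, in clockwise order, does not depend on $Z\in\HH^n$.
\end{thm}

\subsection{Stokes data}
Let $U=\operatorname{diag}(u_1,\dots,u_n)$, where the $u_i\in\C$ have distinct imaginary parts. Let $V$ be a matrix with zero diagonal over a finite-dimensional commutative $\C$-algebra. The Stokes rays of
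\begin{equation}\label{ode}
\frac{dY}{dt}=\Big(\frac{U}{t^2}+\frac{V}{t}\Big)Y
\end{equation}
are the rays $\R_{>0}(u_i-u_j)$. On the half-plane centred on any other ray there is a unique solution with $Ye^{U/t}\to I$ as $t\to0$. The solution on the clockwise side of a Stokes ray $\ell$ equals the one on the other side times the \emph{Stokes factor} $\calS_\ell$. Write $Y_\pm$ for the solutions attached to $\pm\R_{>0}$. The \emph{Stokes matrix} is defined by $Y_+=Y_-\calS$, with $Y_+$ continued through $\HH$. It has unit diagonal, and it is the clockwise product of the $\calS_\ell$ with $\ell\subset\HH$. See \cite[Section 2]{bt_stokes}.

\begin{thm}[{\cite[Section 4.8]{bt_stokes}}]\label{btThm}
Write $\sum_\ell\log\calS_\ell=\sum_\beta\eta_\beta$, where $[U,\eta_\beta]=z_\beta\eta_\beta$. The map $V\mapsto\sum\eta_\beta$ is invertible near $0$. The Taylor series of its inverse is a Lie series
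\begin{equation}\label{lie}
\sum_{k\geq1}\ \sum_{\beta_1,\dots,\beta_k}J_k(z_{\beta_1},\dots,z_{\beta_k})\,\eta_{\beta_1}\cdots\eta_{\beta_k},
\end{equation}
whose coefficients $J_k$ are universal functions.
\end{thm}

Joyce's function $\Phi=\sum_{\beta\neq0}\Phi_\beta$ is the Lie series \eqref{lie} evaluated at $\eta_\beta=\xi_\beta$, $z_\beta=Z(\beta)$. Here $\Phi_\beta=f^\beta x_\beta$, and expanding the brackets gives the sum over trees by which $f^\beta$ is written in \cite{AnnaJ, bss}.

\begin{thm}[{\cite{joy}, \cite[Proposition 3.17]{AnnaJ}}]\label{joyceThm}
The power series $f^\beta$ has coefficients holomorphic in $Z$. Moreover $f^\beta=f^{-\beta}$ and
\[
d\Phi_\alpha=\sum_{\beta+\gamma=\alpha}[\Phi_\beta,\Phi_\gamma]\,d\log Z(\gamma).
\]
\end{thm}

Our conventions are those of \cite{bt_stokes, js}. In \cite{bss} the variable is $z=-t$, and the minus sign in $\xi_\beta$ is placed in the formula for the Stokes factors instead. The resulting factors \eqref{factors} agree with \cite[Section 4]{bss}.

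\subsection{The construction}\label{recipe}
The construction of \cite{bss} has three steps.

\smallskip
\noindent\emph{Projection.} Fix a basis $\alpha_1,\dots,\alpha_n$ of $K(\A)$ and put $u_i=Z(\alpha_i)$, $\alpha_{ij}=\alpha_i-\alpha_j$. Let $\rho(y)$ be the matrix whose $(i,j)$ entry is the coefficient of $x_{\alpha_i}$ in $[y,x_{\alpha_j}]$. The matrix $V=\rho(\Phi)$ is skew-symmetric. The basis is \emph{good} if the isomonodromy equation
\begin{equation}\label{iso}
dV+[A,V]=0,\qquad A_{ij}=V_{ij}\,d\log(u_i-u_j),
\end{equation}
holds modulo $(\s)^3$. Equation \eqref{iso} implies that $d+A$ is flat. It says that $(d+A,-dU,U,V)$, with the standard quadratic form, is a Frobenius type structure in the sense of \cite{hert}; the other axioms hold identically.

\smallskip
\noindent\emph{Truncation.} In the $(i,j)$ entry of $V$, and of its Stokes data, discard the terms of degree greater than $\len(\alpha_{ij})$ \cite[Section 7]{bss}. Regard the Stokes matrix as a polynomial $\calS(\s)$; this is the \emph{canonical lift}. The other \emph{natural lifts} are obtained by first regarding the Stokes factors as polynomials and then multiplying them.

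\smallskip
\noindent\emph{Evaluation and pullback.} Put $\calS_J=\calS(\s_J)$. Find a holomorphic family of complex skew-symmetric matrices $\tilde V(Z)$ whose Stokes matrix at generic $Z$ is $\calS_J$. Then find a section $\zeta=\sum c_ix_{\alpha_i}$, with all $c_i$ nowhere zero, such that
\begin{equation}\label{section}
dc+\tilde Ac=0,\qquad \tilde Vc=\tfrac d2\,c,
\end{equation}
where $\tilde A$ is formed from $\tilde V$ as in \eqref{iso}. The Frobenius structure is
\begin{equation}\label{frob}
\partial_{u_i}\circ\partial_{u_j}=\delta_{ij}\partial_{u_i},\quad e=\sum\partial_{u_i},\quad E=\sum u_i\partial_{u_i},\quad g=\sum c_i^2\,du_i^2 .
\end{equation}

\smallskip
As in the proofs in \cite{bss}, it is the Stokes matrix that is evaluated at $\s_J$. It determines the eigenvalues $\mu$ of $\tilde V$ only modulo integers. We take the \emph{normalised} solution, meaning that $|\Re\mu|<\frac12$. This is the choice inherited from small $\s$, see Remark \ref{normRmk}. The following standard argument shows that it leaves no ambiguity.

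\begin{lem}\label{uniqueLem}
For fixed $U$, a normalised skew-symmetric matrix is determined by its Stokes matrix.
\end{lem}
\begin{proof}
Skew-symmetry gives $Y_-(t)=Y_+(-t)^{-T}$, so the continuation of $Y_+$ through the lower half-plane is $Y_-\calS^T$. If $Y_\pm$ and $\hat Y_\pm$ come from two matrices with the same $\calS$, then $\hat Y_\pm Y_\pm^{-1}$ is therefore a single holomorphic function on $\C^*$. It tends to $I$ at $0$. By the normalisation it is $o(t)$ at the regular singular point $\infty$. So it equals $I$.
\end{proof}

\section{Projection along a tree basis}\label{projection}

The quivers mutation equivalent to $A_n$ are those of the triangulations of an $(n+3)$-gon \cite{ccs}. Let $T$ be the tree dual to the triangulation. It has $n+1$ vertices, each of valency at most $3$, and
\begin{enumerate}
\item[$\bullet$] the vertices of $Q$ are the edges of $T$;
\item[$\bullet$] two edges are joined by one arrow if they meet, and by none otherwise;
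\item[$\bullet$] the three edges at a trivalent vertex form an oriented cycle in $Q$.
\end{enumerate}

\begin{definition}\label{treeBasis}
Label the vertices of $T$ by $0,1,\dots,n$, with $0$ a leaf. Orient the edges so that no trivalent vertex is a source or a sink; for instance, direct them all towards $0$. The corresponding \emph{tree basis} $\alpha_1,\dots,\alpha_n$ is defined by
\[
\alpha_0=0,\qquad \alpha_i-\alpha_j=[S_a]\quad\text{for each edge $a$ from $i$ to $j$.}
\]
\end{definition}

Thus $\alpha_{ij}$ is the signed sum of the edges on the path from $i$ to $j$. It is effective exactly when that path is directed. In the bases of \cite[Section 8.1]{bss} the edges point towards $0$, except that at each trivalent vertex one of the two edges further from $0$ is reversed.

\begin{lem}\label{signLem}
Put $\epsilon_{ij}=\bra\alpha_i,\alpha_j\ket$. For distinct $i,j,k\geq1$ we have $\epsilon_{ij}=\pm1$ and $\epsilon_{ij}\bra\alpha_{ik},\alpha_{kj}\ket=\epsilon_{ik}\epsilon_{kj}$.
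\end{lem}
\begin{proof}
Let $i,j,k$ be any distinct vertices of $T$, and let $m$ be the vertex common to the three paths between them. Then
\[
\omega:=\bra\alpha_{ik},\alpha_{kj}\ket=\epsilon_{ik}+\epsilon_{kj}+\epsilon_{ji}
=\bra\alpha_{im},\alpha_{km}\ket+\bra\alpha_{km},\alpha_{jm}\ket+\bra\alpha_{jm},\alpha_{im}\ket .
\]
Only the edges at $m$ contribute to the last sum. If $m\in\{i,j,k\}$, one term survives and $\omega=\pm1$. Otherwise the three edges at $m$ form an oriented cycle in $Q$, and they occur with signs $\tau_1,\tau_2,\tau_3$ which are not all equal. So again $\omega=\pm(\tau_1\tau_2+\tau_2\tau_3+\tau_3\tau_1)=\mp1$.

Taking $k=0$ gives $\epsilon_{ij}=\pm1$. If three signs have sum $\pm1$, the sum is minus their product. For $i,j,k\geq1$ this gives $\omega=\epsilon_{ik}\epsilon_{kj}\epsilon_{ij}$.
\end{proof}

Let $E_{ij}$ denote the elementary matrices. By the lemma,
\begin{equation}\label{rho}
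\rho(y_{\alpha_{ij}})=-\epsilon_{ij}\,\s^{|\alpha_{ij}|}E_{ij}\qquad(i,j\geq1,\ i\neq j),
\end{equation}
and $\rho(y_\beta)=0$ for all other $\beta\neq0$.

Whenever $\beta=\beta_1+\dots+\beta_k$, the monomial $\prod\s^{|\beta_r|}$ is $\s^{|\beta|}$ times a monomial in the squares $s_a^2$. Since $\s^{|\alpha_{ij}|}$ is square-free, the truncation of Section \ref{recipe} is just reduction to the ring
\[
R=\C[s_1,\dots,s_n]/(s_1^2,\dots,s_n^2).
\]
We now work over $R$. Let $\g$ be the $\C$-span of those $y_\beta$ for which the support of $\beta$ is connected in $Q$. The bracket of two such elements vanishes unless their supports are disjoint and joined by an arrow. Hence $\g$ is a nilpotent Lie algebra.

\begin{lem}\label{homLem}
The map $\rho\colon\g\to\mathfrak{gl}_n(R)$ is a Lie algebra homomorphism.
\end{lem}
\begin{proof}
Let $\beta,\gamma$ have connected supports. Both $\rho[y_\beta,y_\gamma]$ and $[\rho y_\beta,\rho y_\gamma]$ vanish unless the supports are disjoint and $\beta+\gamma=\alpha_{ij}$ for some distinct $i,j\geq1$. In that case the supports divide the path from $i$ to $j$ into two subpaths. These meet at a vertex $k$, and $k\neq0$ because $0$ is a leaf. Up to order, $\beta=\alpha_{ik}$ and $\gamma=\alpha_{kj}$. By \eqref{rho} and Lemma \ref{signLem},
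\[
\rho[y_\beta,y_\gamma]=\epsilon_{ij}\bra\beta,\gamma\ket\,\s^{|\alpha_{ij}|}E_{ij}
=\epsilon_{ik}\epsilon_{kj}\,\s^{|\alpha_{ij}|}E_{ij}=[\rho y_\beta,\rho y_\gamma].\qedhere
\]
\end{proof}

\begin{cor}\label{goodCor}
The matrix $V=\rho(\Phi)$ satisfies \eqref{iso} over $R$, and the basis is good. For generic $Z$ the Stokes factors over $R$ are
\begin{equation}\label{factors}
I+\epsilon_{ij}\dt(\alpha_{ij},Z)\,\s^{|\alpha_{ij}|}E_{ij},
\end{equation}
and the Stokes matrix does not depend on $Z$.
\end{cor}
\begin{proof}
For generic $Z$, a representation with disconnected support is a direct sum of two objects of different phases, so it is unstable. Thus every $\xi_\beta$ lies in $\g$. So does $\Phi$, for generic $Z$ and then by continuity.

Now apply $\rho$ to the three theorems of Section \ref{background}. Theorem \ref{joyceThm} becomes \eqref{iso}. As $\rho$ commutes with Lie series, $V$ is the series \eqref{lie} in the matrices $\rho(\xi_\beta)$. The series terminates, so by Theorem \ref{btThm} the Stokes factors are the matrices $\exp\rho(\xi_{\alpha_{ij}})$, which is \eqref{factors}. Their clockwise product is constant by Theorem \ref{wallThm}.

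Before reduction, the diagonal of $dV+[A,V]$ vanishes identically. Its $(i,j)$ entry is $\s^{|\alpha_{ij}|}$ times a series in the $s_a^2$, and we have shown that this series has no constant term. So the entry lies in $(\s)^3$.
\end{proof}

\begin{rmk}
In \cite[Corollary 7.2]{bss} the conclusion is phrased modulo $(\s)^{n+1}$. The product of the truncated Stokes factors is in fact exactly constant, by Proposition \ref{stokesProp}. The differential equation, however, must be read entry by entry, that is over $R$. For $A_3$ the truncation of $V_{12}$ is constant, while the product of the truncations of $V_{13}$ and $V_{32}$ is a nonzero multiple of $s_1s_2^2$.
\end{rmk}

\section{Stokes matrices and threads}\label{stokes}

Let $T^\circ$ be the tree obtained from $T$ by deleting the leaf $0$. Choose signs $\sigma_1,\dots,\sigma_n$ with $\sigma_i\sigma_j=\epsilon_{ij}$ for each edge of $T^\circ$ from $i$ to $j$. This is possible because $T^\circ$ is a tree.

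\begin{definition}
A directed path in $T^\circ$, with successive edges $a_1,\dots,a_m$, is \emph{permitted} if the arrows of $Q$ between them are $a_1\leftarrow a_2\leftarrow\dots\leftarrow a_m$. We allow $m=0$.
\end{definition}

\begin{prop}\label{stokesProp}
All natural lifts of the Stokes matrix coincide. For $i\neq j$,
\[
\calS(\s)_{ij}=\begin{cases}\sigma_i\sigma_j\,\s^{|\alpha_{ij}|}&\text{if there is a permitted path from $i$ to $j$,}\\ 0&\text{otherwise.}\end{cases}
\]
\end{prop}
\begin{proof}
A nontrivial factor \eqref{factors} on a ray in $\HH$ has $\alpha_{ij}$ effective, so it belongs to a directed path. Hence the $(i,j)$ entry of the product vanishes unless the path $a_1,\dots,a_m$ from $i$ to $j$ is directed, and then it is a scalar multiple of $s_{a_1}\cdots s_{a_m}$. This holds over $\C[\s]$ as well as over $R$, so the lifts coincide.

By Corollary \ref{goodCor} we may compute this entry at any generic $Z$. The full subquiver on $a_1,\dots,a_m$ is a chain, so we can make the phases of the simple objects increase along its arrows. In a representation supported on the chain, the vertex of greatest phase in the support is a sink of the support. It gives a simple subobject, which destabilises unless the support is that one vertex. So only the factors of the single edges $a_r$ contribute, each with $\dt=1$. Their product has a nonzero $(i,j)$ entry exactly when they occur in the order $a_1,\dots,a_m$. This means that the phases decrease, that is, the path is permitted. The signs multiply to $\sigma_i\sigma_j$.
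\end{proof}

Split each vertex of $T^\circ$ into two copies. Share its edges between the copies so that two edges go to the same copy exactly when they form a permitted path. This is clearly possible in valency at most $2$. At a trivalent vertex one edge $a$ is incoming and two edges $b,c$ are outgoing, or the reverse. Since $a,b,c$ form an oriented cycle in $Q$, exactly one of $b,c$ forms a permitted path with $a$, so it is possible there too.

The result is a forest with $2n$ vertices and $n-1$ edges. Its $n+1$ components are permitted paths, which we call \emph{threads}. Joining the two copies of each vertex $i$ by a new edge gives a tree again. Contracting the threads, we obtain a tree $\Theta$ whose vertices are the threads and whose edges are $1,\dots,n$. The edge $i$ joins the two threads which contain $i$.

\begin{lem}\label{gramLem}
Regard the threads as an orthonormal basis of $\Z^{n+1}$. The edges of $\Theta$ can be oriented so that their boundaries $\delta_1,\dots,\delta_n\in\Z^{n+1}$ satisfy
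\[
(\calS_J+\calS_J^T)_{ij}=(\delta_i,\delta_j).
\]
\end{lem}
\begin{proof}
Colour the vertices of $\Theta$ alternately white and black. Let $\delta_i$ be $\sigma_i$ times the difference of the white and the black end of $i$. For $i\neq j$ the product $(\delta_i,\delta_j)$ is $\sigma_i\sigma_j$ if $i,j$ lie on a common thread, and $0$ otherwise. They lie on a common thread exactly when a permitted path joins them.
\end{proof}

\begin{exm}\label{AnExample}
For $Q=A_n$ take $T=(1\to2\to\dots\to n\to0)$. Then $\alpha_i=\sum_{a\geq i}[S_a]$. No path of length two is permitted, so $\calS(\s)=I-\sum_{i<n} s_iE_{i,i+1}$. The threads are $\{1\},\{1,2\},\dots,\{n-1,n\},\{n\}$.
\end{exm}

\begin{exm}
Let $Q$ consist of the cycle $1\to3\to2\to1$ and the arrow $3\to4$. Take the edges $1,2,3,4$ of $T$ to run from $1$ to $3$, from $3$ to $2$, from $3$ to $4$ and from $4$ to $0$. The threads are $\{1,3,2\}$, $\{3,4\}$, $\{1\}$, $\{2\}$, $\{4\}$, and
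\[
\calS(\s)=I-s_1E_{13}+s_2E_{32}-s_1s_2E_{12}-s_3E_{34}.
\]
This is the matrix listed for $\mu_2A_4$ in \cite[Section 8.1]{bss}.
\end{exm}

\begin{rmk}\label{normRmk}
Let $\calS=\calS(\tau\s_J)$ with $0\leq\tau\leq1$. Then $\calS+\calS^T$ is positive definite. For $\tau=1$ this follows from Lemma \ref{gramLem}. For $\tau<1$ it is the sum, over the threads, of the positive definite blocks $(\sigma_i\sigma_j\tau^{\len(\alpha_{ij})})$. So the monodromy $\calS^{-T}\calS$ of \eqref{ode} has no negative eigenvalue. Its eigenvalues are the numbers $\exp(2\pi\sqrt{-1}\,\mu)$. Hence in any continuation of the solution $\tilde V=0$ along the segment from $\s=0$ to $\s_J$, no eigenvalue $\mu$ can reach the lines $\Re\mu=\pm\frac12$.
\end{rmk}

\section{Polynomials and the Saito structure}\label{saito}

\subsection{The unfolding space}
Let $M$ be the space of monic polynomials $p(x)$ of degree $n+1$ with no $x^n$ term. The Saito structure has tangent algebra $T_pM=\C[x]/(p')$, Euler field the class of $p$, and metric $\sum\operatorname{Res}\phi\psi\,dx/p'$ \cite{dubrovin}.

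Suppose $p$ is Morse, with critical points $w_i$ and critical values $u_i$; we allow $u_i=u_j$. Since $du_i(\phi)=\phi(w_i)$, the $u_i$ are local coordinates on $M$. In these coordinates the Saito structure is \eqref{frob}, with $c_i^2=1/p''(w_i)$. Choose the square roots $c_i$ and put
\[
\phi_i=\frac{c_i\,p'}{x-w_i},\qquad V^p_{ij}=\frac{c_ic_j(u_i-u_j)}{(w_i-w_j)^2},\qquad V^p_{ii}=0 .
\]

\begin{lem}\label{saitoLem}
The skew-symmetric matrix $V^p$ has eigenvalues $\frac k{n+1}-\frac12$, $k=1,\dots,n$. The pair $(V^p,c)$ satisfies \eqref{section} with $d=\frac{n-1}{n+1}$. If $\Gamma$ is a contour at whose ends $e^{-p/t}$ decays exponentially, then the vector with entries
\begin{equation}\label{integral}
(2\pi t)^{-1/2}\int_\Gamma e^{-p/t}\phi_i\,dx
\end{equation}
solves \eqref{ode} with $V=V^p$.
\end{lem}
\begin{proof}
For $\deg\phi<n$, let $D\phi$ be the derivative of the quotient of $p\phi$ on division by $p'$. The operator $D$ is triangular on $1,x,\dots,x^{n-1}$, with eigenvalues $k/(n+1)$. We have
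\[
p\phi_i=u_i\phi_i+h_ip',\qquad h_i=c_i\frac{p-u_i}{x-w_i},
\]
and Lagrange interpolation gives
\[
D\phi_i=h_i'=\sum_jc_jh_i'(w_j)\phi_j=\tfrac12\phi_i+\sum_jV^p_{ij}\phi_j .
\]
This yields the eigenvalues of $V^p$. It also yields \eqref{ode}, on differentiating \eqref{integral} and integrating the term $h_ip'$ by parts. Since $1=\sum c_i\phi_i$ and $D1=1/(n+1)$, skew-symmetry gives $V^pc=\frac d2c$.

Finally $\partial_{u_j}p=c_j\phi_j$. For $j\neq i$, differentiating $p'(w_i)=0$ and then $c_i^{-2}=p''(w_i)$ gives
\[
\partial_{u_j}w_i=-\frac{c_j^2}{w_i-w_j},\qquad \partial_{u_j}c_i=\frac{c_ic_j^2}{(w_i-w_j)^2}.
\]
Also $\sum_j\partial_{u_j}c_i=0$, because adding a constant to $p$ does not change $c_i$. Together these are the first equation of \eqref{section}.
\end{proof}

\subsection{Gluing along threads}

\begin{prop}\label{glueProp}
There is a local biholomorphism $\HH^n\to M$, $Z\mapsto p_Z$, such that $p_Z$ is Morse with critical values $u_i=Z(\alpha_i)$. The roots $c_i$ can be chosen holomorphically so that $V^{p_Z}$ has Stokes matrix $\calS_J$ for all generic $Z$.
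\end{prop}
\begin{proof}
\emph{The polynomial.} For each thread $\theta$ take a copy of the $u$-plane, called a sheet, and slit it along the rays $u_i+\R_{\leq0}$ with $i\in\theta$. Since $\theta$ is a directed path, $\Im u_i$ strictly decreases along it. So the slits of one sheet lie on different horizontal lines. For each $i$, glue the two sheets containing $i$ crosswise along the $i$th slit.

We obtain a branched cover of $\C$ of degree $n+1$ with $n$ simple ramification points. It is connected because $\Theta$ is. Its Euler characteristic is $1$, so it is a sphere with one puncture, and the covering map is a Morse polynomial $p_Z$. Fix one thread $\theta_0$. There is a unique coordinate $x$ in which $p_Z\in M$ and $\arg x\to0$ as $u\to+\infty$ on the sheet $\theta_0$.

\smallskip
\emph{Dependence on $Z$.} The rays $u_i+\R_{\geq0}$ on the two sheets containing $i$ form a curve $\Gamma_i^+$, the thimble through $w_i$. It contains no other critical point. So it persists under small deformations of $p_Z$, with the same asymptotic directions. For $Z'$ near $Z$, let $q_{Z'}$ be the polynomial near $p_Z$ with critical values $Z'(\alpha_i)$. For generic $Z'$, label the sheets of $q_{Z'}$ by their directions as $u\to+\infty$, in the same way as those of $p_Z$. Crossing the $i$th slit exchanges the two sheets on which $\Gamma_i^+$ ends, so $q_{Z'}=p_{Z'}$. Generic points are dense, so the local biholomorphisms $q$ agree on overlaps, and they glue to the map $Z\mapsto p_Z$.

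Orient $\Gamma_i^+$ like the edge $i$ of $\Theta$ in Lemma \ref{gramLem}. Near $w_i$ we have $p_Z-u_i\sim(x-w_i)^2/2c_i^2$, so one of the two roots $c_i$ is a positive tangent vector to $\Gamma_i^+$. We choose this root. It is continuous in $Z$, hence holomorphic.

\smallskip
\emph{The Stokes matrix.} Let $Z$ be generic, and renumber so that $\Im u_1>\dots>\Im u_n$. Then $\calS_J$ is upper triangular, with entries $(\delta_i,\delta_j)$ for $i<j$. Let $\Gamma_j^-$ be the thimble through $w_j$ over $u_j+\R_{\leq0}$, oriented by $\sqrt{-1}\,c_j$. Continue $t^{1/2}$ through $\HH$. Since $c_j\phi_i(w_j)$ is the identity matrix, Laplace's method shows that \eqref{integral} with $\Gamma=\Gamma_j^\pm$ is the $j$th column of $Y_\pm$.

For $0\leq\arg t\leq\pi$ the region $\Re(p_Z/t)\gg0$ has $n+1$ components. Label each by the sheet in which it lies above all the slits. These labels are preserved as $t$ turns. By Cauchy's theorem \eqref{integral} depends only on the boundary $\partial\Gamma\in\Z^{n+1}$, and it does so linearly.

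By construction $\partial\Gamma_j^+=\delta_j$. Crossing the $k$th slit acts on the sheets by the reflection $r_k(v)=v-(\delta_k,v)\delta_k$. To get above all the slits, the ends of $\Gamma_i^-$ must cross the slits $i-1,\dots,1$. Hence $\partial\Gamma_i^-=\pm\delta_i'$, where $\delta_i'=r_1\cdots r_{i-1}\delta_i$. Now
\[
\delta_j-\delta_j'=\sum_{i<j}r_1\cdots r_{i-1}(1-r_i)\delta_j=\sum_{i<j}(\delta_i,\delta_j)\,\delta_i' .
\]
So the Stokes matrix equals $\calS_J$ up to the signs of its rows. Both have unit diagonal, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMut}]
By Corollary \ref{goodCor} and Proposition \ref{stokesProp}, the basis is good and the first two steps of Section \ref{recipe} give a single matrix $\calS(\s)$. By Proposition \ref{glueProp} and Lemma \ref{saitoLem}, $\tilde V(Z)=V^{p_Z}$ is a normalised family on $\HH^n$ with Stokes matrix $\calS_J$. By Lemma \ref{uniqueLem} it is the only one. The vector with entries $c_i=p_Z''(w_i)^{-1/2}\neq0$ solves \eqref{section}. The eigenvalue $d/2$ is simple, so every solution is a constant multiple of it. The resulting structure \eqref{frob} is the pullback of the Saito structure along $Z\mapsto p_Z$. In particular it is a semisimple Frobenius structure.

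It remains to include the boundary points of $\stab(\A)$. If $\lambda$ moves on the unit circle from $1$, with $\lambda Z$ staying in $\HH^n$, then
\[
p_{\lambda Z}(x)=\lambda\,p_Z(\lambda^{-1/(n+1)}x),
\]
because both sides lift the same path of critical values. This formula extends the local biholomorphism, and with it the structure, to the union of the sets $\lambda\HH^n$ with $|\arg\lambda|<\pi/2$. That union is an open neighbourhood of $\stab(\A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmAn}]
Apply Theorem \ref{thmMut} to the tree basis of Example \ref{AnExample}.
\end{proof}

\end{document}
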